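\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\title[On a theorem of Cipu and Mignotte]{On a theorem of Cipu and Mignotte on exponential Diophantine equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $a\equiv 2\pmod 4$ and $b\equiv 3\pmod 4$ be coprime positive
integers with $a^2+b^2=c^r$ for an odd $r>1$. Cipu and Mignotte showed
that, outside finitely many pairs $(c,r)$, the equation $a^x+b^y=c^z$
has no positive solution besides $(2,2,r)$. We give a short proof which
needs neither a computer nor Siegel's theorem. It is elementary apart
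from one use of Baker's inequality, and it makes the result effective.
\end{abstract}

\maketitle

\section{The problem}\label{sint}

For given coprime integers $a$, $b$, $c>1$, consider the equation
\begin{equation}\label{eq}
a^x+b^y=c^z
\end{equation}
in positive integers $x$, $y$, $z$. It has been known since Mahler that
the solutions are finite in number. Je\'smanowicz predicted that there is
only one when $(a,b,c)$ is a Pythagorean triple, and Terai proposed an
extension to other triples. After corrections by Cao, Dong and Le, it
reads as follows (the history is told in~\cite{lss}).

\begin{conj}
Equation~\eqref{eq} never has two solutions with $\min(x,y,z)>1$.
\end{conj}

We are concerned with the much studied case
\begin{equation}\label{hyp}
\begin{gathered}
a^2+b^2=c^r,\qquad r \text{ odd},\qquad \gcd(a,b)=1,\\
a\equiv 2\pmod 4,\qquad b\equiv 3\pmod 4 .
\end{gathered}
\end{equation}
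Here, for $r>1$, the conjecture was confirmed by Terai and by Cao and Dong
when $b/a$ is large, by Cao when $c$ is a prime power, and by Le when $c$
and $r$ are both large; see~\cite[Section~1]{cm}
and~\cite[Section~3.2]{lss}. Cipu and Mignotte~\cite{cm} then obtained the
general result which is our subject.

\begin{theorem}\label{main}
There are only finitely many quadruples of positive integers $(a,b,c,r)$,
with $r>1$, which satisfy~\eqref{hyp} and for which~\eqref{eq} has a
solution in positive integers other than $(2,2,r)$.
\end{theorem}

Among later finiteness theorems, those of Luca~\cite{lu} and
Miyazaki~\cite{mi} deal with the triples obtained from the powers of
$m+\sqrt{-1}$, and that of Le and Miyazaki~\cite{lm} with a fixed $c$.
They do not contain Theorem~\ref{main}.

The proof in~\cite{cm} starts from the known reduction to the system
\begin{equation}\label{sys}
a^2+b^2=c^r,\qquad a^2+b^y=c^z .
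\end{equation}
The exponents are bounded by means of two explicit estimates for linear
forms in logarithms and a two-week computer search over
$c<4\cdot10^{10}$. Then $a$ is eliminated. The curve $b^y-b^2=c^z-c^r$ is
irreducible and of positive genus by a criterion of Davenport, Lewis and
Schinzel, and Siegel's ineffective theorem on integral points concludes.

We keep the plan of bounding the exponents first, but simplify both
halves. In the first, the remark that $b^2$ divides $c^{z-r}-1$ makes all
numerical constants irrelevant, so nothing has to be computed. In the
second, we eliminate $c$ instead of $a$. The resulting curve
\[
(a^2+b^2)^z=(a^2+b^y)^r
\]
yields to the elementary method of Runge~\cite{ru}. We need to know
neither its genus nor whether it is irreducible, only that a real
polynomial of odd degree has a real root.

Section~\ref{sar} gives the reduction to~\eqref{sys}, Section~\ref{sbd}
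bounds the exponents, and Section~\ref{smain} finishes the proof. In
Section~\ref{sfur} we add that the exceptions can be bounded effectively,
which appears to be new, and that $r=1$ may be allowed. We do not try to
recover the numerical bounds for the exponents found in~\cite{cm}.

\section{Arithmetic restrictions}\label{sar}

The next lemma is known; a slightly stronger form is quoted in~\cite{cm}
from the work of Le. We prove it with Jacobi symbols, a tool used for such
purposes already by Terai~\cite{te}.

\begin{lemma}\label{par}
Assume~\eqref{hyp}, and let $(x,y,z)\ne(2,2,r)$ be a solution
of~\eqref{eq}. Then $x=2$ and
\begin{equation}\label{exp}
y \text{ is even},\qquad z \text{ is odd},\qquad r<z<ry/2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $c\equiv c^r\equiv5\pmod 8$, so $\jac{-1}{c}=1$ and
$\jac{2}{c}=-1$. Let $d$ be one of the odd numbers $a/2$, $b$. Modulo $d$,
the odd power $c^r$ is the square of a unit, so
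$\jac{d}{c}=\jac{c}{d}=1$. Thus
\[
\jac{a}{c}=-1,\qquad \jac{b}{c}=1 .
\]
Now $a^x\equiv-b^y\pmod c$ shows that $x$ is even, and then~\eqref{eq}
modulo $4$ shows that $y$ is even.

If $z$ were even, $(a^{x/2},b^{y/2},c^{z/2})$ would be a primitive
Pythagorean triple, with $b^{y/2}=m^2-n^2$ and $c^{z/2}=m^2+n^2$ for some
integers $m$, $n$. Then $b^{y/2}\equiv2m^2\pmod c$, against $\jac{b}{c}=1$
and $\jac{2}{c}=-1$. So $z$ is odd. It follows that
$a^x=c^z-b^y\equiv4\pmod8$, whence $x=2$. Finally, $y=2$ would give $z=r$.
Hence $y\ge4$ and $c^r<a^2+b^y<(a^2+b^2)^{y/2}$, that is, $r<z<ry/2$.
\end{proof}

\section{Bounds for $r$, $y$, $z$}\label{sbd}

In this section we assume \eqref{hyp}, \eqref{sys}, \eqref{exp} and
$r\ge3$. Each equation of~\eqref{sys} has the form $X^2+Y^2=c^n$, with
$X$, $Y$ coprime positive integers and $n\ge3$ odd. The Gaussian integers
$X\pm iY$ are coprime because $c$ is odd, and every unit of $\ZZ[i]$ is an
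$n$th power. Hence
\begin{equation}\label{gauss}
X+iY=\pm(u+iv)^n,\qquad u+iv=\sqrt c\,e^{i\theta},\qquad
0<|\theta|<\pi/2,
\end{equation}
for some nonzero integers $u$, $v$.

\subsection{An application of linear forms}

Our only deep tool is the following case of Baker's inequality, contained
in the main theorem of~\cite{bw}. Logarithms have their principal values.

\begin{lemma}\label{baker}
There is a computable absolute constant $C_0>0$ with the following
property. Let $\alpha$ be a quadratic number whose minimal polynomial over
$\ZZ$ has coefficients of absolute value at most $A$, where $A\ge3$. Let
$n\ge3$ and $j$ be integers with $|j|\le n$. If
$\Lambda=n\log\alpha-j\log(-1)$ is nonzero, then
$\log|\Lambda|>-C_0\log A\log n$.
\end{lemma}

It has a standard consequence, which can be found in this shape
in~\cite[Lemma~3.4]{bai}. Put $C=2C_0+1$.

\begin{lemma}\label{min}
In~\eqref{gauss} one has $\min(X,Y)>c^{\,n/2-C\log n}$.
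\end{lemma}

\begin{proof}
The nonreal number $\alpha=e^{2i\theta}$ is a root of
$cT^2-2(u^2-v^2)T+c$, so we may take $A=c^2$. Let $j$ be an integer
nearest to $2n\theta/\pi$. Then $|j|\le n$, and
$|\Lambda|/2=|n\theta-j\pi/2|$ is the angle between $X+iY$ and the nearest
coordinate axis. Therefore $\Lambda\ne0$ and
\[
\min(X,Y)=c^{n/2}\sin\frac{|\Lambda|}{2}\ge c^{n/2}\,\frac{|\Lambda|}{\pi}
>\frac1\pi\, c^{\,n/2-2C_0\log n}.
\]
It remains to note that $\pi<c<c^{\log n}$.
\end{proof}

\begin{proposition}\label{bz}
One has $z<6C\log z$. In particular, $r$ and $z$ are bounded by an
absolute constant.
\end{proposition}

\begin{proof}
Lemma~\ref{min} for the second equation of~\eqref{sys} gives
$c^{\,z-2C\log z}<a^2<c^r$, so
\begin{equation}\label{gap}
z-r<2C\log z .
\end{equation}
From~\eqref{sys} we also get $b^2(b^{y-2}-1)=c^r(c^{z-r}-1)$. Thus $b^2$
divides $c^{z-r}-1$, and Lemma~\ref{min} for the first equation gives
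$c^{\,r-2C\log r}<b^2<c^{z-r}$. By~\eqref{gap} this implies $r<4C\log z$,
and then $z<6C\log z$.
\end{proof}

\subsection{An elementary lower bound on $b$}

The following argument is that of Cipu and Mignotte, with cruder constants.

\begin{lemma}\label{by}
One has $b\ge\sqrt c/r$ and $y<2rz$.
\end{lemma}

\begin{proof}
Use~\eqref{gauss} with $(X,Y,n)=(a,b,r)$, and observe that $v$ divides $b$.
If $|\theta|\ge\pi/(2r)$, then
$b\ge|v|=\sqrt c\,|\sin\theta|\ge\sqrt c/r$. Otherwise
\[
b=c^{r/2}|\sin r\theta|\ge c^{r/2}|\sin\theta|=c^{(r-1)/2}|v|\ge c .
\]
This proves the first claim. Since $b\ge3$, we have $rb\le b^r$, and so
$b^y<c^z\le(rb)^{2z}\le b^{2rz}$.
\end{proof}

\section{Main result}\label{smain}

Fix positive integers $r$, $y$, $z$ satisfying~\eqref{exp}, and put
\[
F(X,Y)=(X^2+Y^2)^z-(X^2+Y^y)^r .
\]
This polynomial is monic in $X$, and~\eqref{sys} implies $F(a,b)=0$.
Runge's method is normally applied to irreducible polynomials
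(see~\cite{ru}, \cite{bt}). The next lemma takes the place of
irreducibility.

\begin{lemma}\label{real}
There is a real number $\eta$ such that $F(X,\eta)$ has no real root.
\end{lemma}

\begin{proof}
Put $\lambda=z/r$, so that $1<\lambda<y/2$. At $Y=1$ the function
$1+\lambda(Y^2-1)-Y^y$ vanishes and has derivative $2\lambda-y<0$. It is
therefore positive at some $\eta\in(0,1)$. For every real $X$, Bernoulli's
inequality gives
\[
(X^2+\eta^2)^\lambda\ge1+\lambda(X^2+\eta^2-1)>X^2+\eta^y ,
\]
and so $F(X,\eta)>0$.
\end{proof}

\begin{proposition}\label{runge}
The equation $F(a,b)=0$ has only finitely many solutions in positive
integers.
\end{proposition}

\begin{proof}
It is enough to bound $b$. Write $ry/(2z)=q/p$ in lowest terms.
By~\eqref{exp}, $p$ is odd and $2p<2q<py$.

\smallskip
\emph{Step 1: expanding $a$.} The polynomial
\[
G(w,t)=t^{2qz}F(wt^{-q},t^{-p})=(w^2+t^{2q-2p})^z-(1+w^2t^{py-2q})^r
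\]
is monic in $w$, and $G(w,0)=w^{2z}-1$ has simple roots. By the implicit
function theorem, for small $t$ the roots of $G(w,t)$ are given by $2z$
convergent power series, whose constant terms are the $2z$th roots of
unity. Let $f(t)$ be the one with $f(0)=1$. It has rational coefficients,
and it is the only root which can be real and positive for small $t$. Put
$\varphi(t)=t^{-q}f(t)$. Then every solution with $b$ large satisfies
\begin{equation}\label{branch}
a=\varphi(t),\qquad\text{where } t=b^{-1/p}.
\end{equation}

\emph{Step 2: the series $\varphi$ has degree greater than $p$ over the
field $\QQ(t^{-p})$.} The nonzero elements of this field have order at
$t=0$ divisible by $p$, while the orders of
$1,\varphi,\dots,\varphi^{p-1}$ are distinct modulo $p$. So the degree is
at least $p$. Writing $Y$ for $t^{-p}$, we have $F(\varphi,Y)=0$. By
Gauss's lemma, the minimal polynomial of $\varphi$ is a factor $M(X,Y)$ of
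$F$ in $\QQ[X,Y]$, monic in $X$. If its degree were the odd number $p$,
then $M(X,\eta)$ would have a real root, contrary to Lemma~\ref{real}.

\smallskip
\emph{Step 3: a nonzero integer which is too small.} Put $m=(p+1)pq$. The
series
\[
\varphi(t)^j\,t^{-pk}\qquad(0\le j\le p,\quad 0\le k\le pq)
\]
have rational coefficients and poles of order at most $m$. There are
$m+p+1$ of them, so in some nontrivial integral linear combination the
$m+1$ coefficients of $t^{-m},\dots,t^{-1},t^0$ all vanish. In other words,
there is a nonzero $P\in\ZZ[X,Y]$, of degree at most $p$ in $X$, such that
\[
h(t)=P\bigl(\varphi(t),t^{-p}\bigr)
\]
is a convergent power series with $h(0)=0$. By Step~2, $h$ is not
identically zero. Hence $0<|h(t)|<1$ for all small $t>0$. For a solution
with $b$ large, \eqref{branch} turns this into $0<|P(a,b)|<1$, which is
impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
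By Lemma~\ref{par}, a second solution of~\eqref{eq} leads to~\eqref{sys}
and~\eqref{exp}. Proposition~\ref{bz} and Lemma~\ref{by} leave finitely
many triples $(r,y,z)$. For each of them Proposition~\ref{runge} leaves
finitely many pairs $(a,b)$, and $a$, $b$, $r$ determine $c$.
\end{proof}

\section{Further results}\label{sfur}

The two complements below are not needed for Theorem~\ref{main}.

\begin{proposition}\label{eff}
The exceptional quadruples in Theorem~\ref{main} are bounded by an
effectively computable constant.
\end{proposition}

\begin{proof}
The bounds of Section~\ref{sbd} are computable, so we only have to
quantify the words ``small $t$'' in Steps~1 and~3. The discriminant of $G$
with respect to $w$ is an explicit polynomial in $t$ which is nonzero at
$0$. So we can compute a disc $|t|\le\rho$ on which the $2z$ roots of $G$
are holomorphic, together with upper bounds on its boundary for these roots
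and for $h$. Cauchy's inequalities then bound all their Taylor
coefficients, and the first nonzero coefficient of $h$ is found by
expanding. These data give both thresholds.
\end{proof}

\begin{proposition}
Theorem~\ref{main} and Proposition~\ref{eff} also hold for $r=1$.
\end{proposition}

\begin{proof}
Lemma~\ref{par}, Proposition~\ref{runge} and inequality~\eqref{gap} remain
valid, and the last of these bounds $z$. It suffices to bound $y$ for fixed
$z$. We multiply two polynomials so as to obtain an even degree, a device
also used in~\cite{bl}. Put
\[
Q(T)=(T-b^2)(T^z-T+b^2),\qquad N=(z+1)/2 ,
\]
so that $Q(c)=W^2$ with $W=ab^{y/2}$. Completing the square, write
$Q=S^2+R$, with $S$ monic of degree $N$ and $\deg R<N$. Here $R\ne0$
because $Q(0)<0$. The coefficients of $S$ and $R$ are values at $b$ of
rational polynomials which depend only on $z$. Hence there are positive
integers $D$ and $K$, computable from $z$, such that $DS$ and $DR$ have
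integer coefficients of absolute value at most $b^K$.

If $c>2b^K$, it follows that $0<|DR(c)|<c^N/2<S(c)$. But
\[
DR(c)=\bigl(DW-DS(c)\bigr)\bigl(W+S(c)\bigr),
\]
where the first factor is an integer and the second exceeds $S(c)$. This
contradiction shows that $c\le2b^K<b^{K+1}$, and $b^y<c^z$ gives
$y<(K+1)z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bai} H. Bai, \emph{On some conjectures of exponential Diophantine
equations}, arXiv:2012.15401.

\bibitem{bw} A. Baker and G. W\"ustholz, \emph{Logarithmic forms and group
varieties}, J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{bl} M. A. Bennett and A. Levin, \emph{The Nagell--Ljunggren
equation via Runge's method}, arXiv:1312.4037.

\bibitem{bt} F. Beukers and Sz. Tengely, \emph{An implementation of Runge's
method for Diophantine equations}, arXiv:math/0512418.

\bibitem{cm} M. Cipu and M. Mignotte, \emph{On a conjecture on exponential
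Diophantine equations}, Acta Arith. \textbf{140} (2009), 251--270;
arXiv:0812.0495.

\bibitem{lm} M. Le and T. Miyazaki, \emph{General sharp bounds for the
number of solutions to purely exponential equations with three terms},
arXiv:2407.07407.

\bibitem{lss} M. Le, R. Scott and R. Styer, \emph{A survey on the ternary
purely exponential Diophantine equation $a^x+b^y=c^z$}, Surv. Math. Appl.
\textbf{14} (2019), 109--140.

\bibitem{lu} F. Luca, \emph{On the system of Diophantine equations
$a^2+b^2=(m^2+1)^r$ and $a^x+b^y=(m^2+1)^z$}, Acta Arith. \textbf{153}
(2012), 373--392.

\bibitem{mi} T. Miyazaki, \emph{A note on the article by F. Luca ``On the
system of Diophantine equations $a^2+b^2=(m^2+1)^r$ and
$a^x+b^y=(m^2+1)^z$''}, Acta Arith. \textbf{164} (2014), 31--42.

\bibitem{ru} C. Runge, \emph{\"Uber ganzzahlige L\"osungen von Gleichungen
zwischen zwei Ver\"anderlichen}, J. Reine Angew. Math. \textbf{100} (1887),
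425--435.

\bibitem{te} N. Terai, \emph{The Diophantine equation $a^x+b^y=c^z$. III},
Proc. Japan Acad. Ser. A Math. Sci. \textbf{72} (1996), 20--22.

\end{thebibliography}

\end{document}
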